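# OBLIVIOUS DISTRIBUTION IN LINEAR TIME, WITHOUT WORD PACKING

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Given an array of $n$ elements with as many marked positions as marked elements, Peserico showed that the marked elements can be brought to the marked positions deterministically, obliviously and in time $O(n)$. We give a short proof of this theorem, consisting of two recursions on a single family of expanders. It needs no word packing, no multi-word blocks and no case analysis on $n$. The new observation is that each expander in the family *covers* the previous one, so a routing problem that has become sparse enough can be handed over to a smaller graph.

Since the scheme never exploits the word size, it also yields Boolean circuits of size $O(nb)$ for distribution and tight compaction of $b$-bit elements. This removes a factor $1+\lg^* n-\lg^* b$ from the best bound known to us.

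## 1. Introduction

The input to *distribution* is an array of $n$ elements, together with marks on $m$ of the elements and on $m$ of the positions. The output is a permutation of the array in which the marked elements occupy the marked positions. *Tight compaction* is the case in which these are the first $m$ positions. An algorithm is *oblivious* if the sequence of addresses it reads and writes is a function of $n$ alone. Peserico [14] gave a deterministic oblivious algorithm for distribution running in time $O(n)$ on a word RAM, where each element is a word of $b\ge\lg n$ bits. The result has since become a component of optimal oblivious RAM [2].

The algorithm of [14] follows Pippenger's self-routing superconcentrators [15]: fix most misplaced elements by local swaps, move the few others into a smaller array (*loose compaction*), and recurse. The difficulty lies in deciding where each element goes in the smaller array. Pippenger's protocol decides in $\Theta(\lg n)$ rounds involving fewer and fewer vertices, but its direct oblivious simulation pays for every vertex in every round.

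To recover the lost logarithm, [14] works at three scales. Small instances are packed into $O(1)$ words. Medium instances are reduced to small ones, and large instances to medium ones, by separating dense subarrays from sparse ones. To our knowledge the later linear-time schemes all retain both word packing and multiple scales. These are the version in [2], the logarithmic-depth version in [3], and the version with a much smaller constant in [8]. For circuits, which have no words to pack, iterating the change of scale leads to size $O(nb)\cdot\mathrm{poly}(1+\lg^*n-\lg^*b)$ [4], improved in [12] to $O(nb(1+\lg^*n-\lg^*b))$.

We avoid losing the logarithm in the first place. After *one* round, we project the undecided elements onto an expander a quarter the size, solve the same problem there, and copy the answer back. This one step replaces both the multi-round protocol and the three scales. The only result we import to prove the theorem is the classical eigenvalue bound for the Margulis–Gabber–Galil graphs, on which [14] also relies.

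The projection step is the only idea we claim as new. The outer recursion is that of [15], in the red/blue formulation of [14]. Placing data on the edges of an expander and letting lightly loaded vertices act first is familiar from expander codes [16, 17], and from the orientation of sparse graphs [5]. Towers of coverings are a well-known source of expanders [6], and have also been considered for the different problem of permutation routing [7].

Section 2 describes the graphs and the two properties we need from them. Section 3 computes the destinations for loose compaction in linear time. Section 4 derives distribution, and the circuit bound. Section 5 discusses what the simplification leaves unaddressed.

## 2. A tower of pseudorandom multigraphs

Throughout, $\epsilon=2^{-10}$ and $d=8^{60}$ are absolute constants, and $[t]=\{1,\dots,t\}$. For each $k\ge0$ we build a directed multigraph $G_k$ on the vertex set $V_k=(\mathbb Z/2^k\mathbb Z)^2$. We write $N=|V_k|=4^k$.

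**Step 1: the base graphs [13, 9, 11].** Consider the eight permutations of $V_k$ that send $(x,y)$ to
$$(x\pm2y,\;y),\qquad(x\pm(2y+1),\;y),\qquad(x,\;y\pm2x),\qquad(x,\;y\pm(2x+1)).$$
They come in mutually inverse pairs, so the sum $\mathbf M$ of their permutation matrices is symmetric. We use the following published bound ([11]; see also [10, Theorem 8.2]): *for every $k$ and every real vector $\mathbf z$ orthogonal to the all-ones vector $\mathbf 1$, one has $\|\mathbf M\mathbf z\|_2\le5\sqrt2\,\|\mathbf z\|_2$.*

**Step 2: powering.** Let $\sigma_1,\dots,\sigma_d$ be the compositions of all $d$ sequences of 60 of these maps, listed in the same order for every $k$. The arc set of $G_k$ is $E_k=V_k\times[d]$. The arc $a=(v,i)$ has *index* $i$ and two *ends*, possibly equal: its tail $a^0=v$ and its head $a^1=\sigma_i(v)$. Let $e(U,W)$ be the number of arcs with tail in $U$ and head in $W$. Our first property is the Expander Mixing Lemma [1].

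**Lemma 1.** *For all $U,W\subseteq V_k$,*
$$\left|e(U,W)-\frac dN|U||W|\right|\le\epsilon d\sqrt{|U||W|}.\tag{1}$$

*Proof.* Write the indicator vectors of $U$ and $W$ as $\frac{|U|}N\mathbf 1+\mathbf u$ and $\frac{|W|}N\mathbf 1+\mathbf w$. The vectors $\mathbf u,\mathbf w$ are orthogonal to $\mathbf 1$, and have norms at most $\sqrt{|U|}$ and $\sqrt{|W|}$. The adjacency matrix of $G_k$ is $\mathbf M^{60}$, so $e(U,W)=\frac dN|U||W|+\mathbf w^T\mathbf M^{60}\mathbf u$. The last term has modulus at most $(5\sqrt2)^{60}\sqrt{|U||W|}$. Finally, $(5\sqrt2)^{60}\le\epsilon d$ because $(5\sqrt2/8)^6=(25/32)^3<1/2$. □

**Step 3: projecting.** For $k\ge1$, let $\pi:V_k\to V_{k-1}$ reduce both coordinates modulo $2^{k-1}$, and extend it to arcs by $\pi(v,i)=(\pi(v),i)$. Each $\sigma_i$ is given at all levels by the same affine formula with integer coefficients, so it commutes with $\pi$. This is our second property:
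$$\pi(a)^s=\pi(a^s)\qquad\text{for all }a\in E_k,\ s\in\{0,1\}.\tag{2}$$
Note also that, since each $\sigma_i$ is a permutation, an arc is determined by its index and tail, and equally by its index and head.

## 3. Oblivious loose compaction by projection

All our procedures are sequences of *steps* of two kinds. A *control step* reads $O(1)$ control bits and writes $O(1)$ control bits. A *conditional swap* reads two elements and writes both back, exchanged or not according to a control bit. The addresses involved never depend on the input. They are obtained from loop counters by $O(1)$ evaluations of $\sigma_i$, $\sigma_i^{-1}$ and $\pi$, and thus with $O(1)$ additions, subtractions, shifts and masks per step. Such a procedure is deterministic and oblivious, and its running time is proportional to its number of steps.

### 3.1. Arrays, arcs and slots

We index an array of size $d4^k$ by the *arcs* of $G_k$. We also give each vertex $v$ its own $d/4$ *slots* $(v,1),\dots,(v,d/4)$. For $k\ge1$ there are $d4^{k-1}=|E_{k-1}|$ slots in all, and they will form the smaller array. We want to send each arc of a given small set to a slot at one of its two ends.

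**Definition 1.** *A set $S\subseteq E_k$ is **sparse** if $|S|\le2\epsilon|E_k|$. A **placement** of $S$ gives each $a\in S$ a label $(s,j)\in\{0,1\}\times[d/4]$, which sends $a$ to the slot $(a^s,j)$, in such a way that distinct arcs are sent to distinct slots.*

Let $S\subseteq E_k$ be sparse, and given as one bit per arc. We compute a placement of $S$ by recursion on $k$.

### 3.2. Light vertices place most arcs

Call a vertex *heavy* if it is an end of more than $d/4$ arcs of $S$, and *light* otherwise. Each light vertex gives distinct numbers from $[d/4]$ to the arcs of $S$ of which it is an end. Each arc of $S$ with a light end is sent to that end (to its tail, if both are light), into the slot bearing the number it received there. No two of these arcs share a slot.

There remains the set $S'$ of arcs of $S$ with both ends in the set $H$ of heavy vertices. Counting ends gives $|H|\,d/4\le2|S|\le4\epsilon dN$, so $|H|\le16\epsilon N$. For $k=0$ this forces $H=\emptyset$, and we are done. For $k\ge1$, Equation 1 and the inequality $272\epsilon\le1/2$ give
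$$|S'|\le e(H,H)\le(16\epsilon)^2dN+16\epsilon^2dN=272\,\epsilon^2dN\le\frac{\epsilon dN}{2}=2\epsilon|E_{k-1}|.\tag{3}$$

### 3.3. The smaller graph places the rest

By Equation 3, the image $\pi(S')$ is a sparse subset of $E_{k-1}$. Compute a placement of it recursively, and **give each $a\in S'$ the label of $\pi(a)$**.

The arcs of $S'$ are sent to heavy vertices, so they cannot collide with the arcs placed in Subsection 3.2. Suppose that $a,c\in S'$ are sent to the same slot $(v,j)$. By Equation 2, the recursive placement sends both $\pi(a)$ and $\pi(c)$ to the slot $(\pi(v),j)$, and hence $\pi(a)=\pi(c)$. Then $a$ and $c$ have the same index and the same label. Having the same label, they either both have tail $v$ or both have head $v$. Therefore $a=c$, and we have a placement of all of $S$.

It remains to count steps. Whether an arc lies in $S'$, and its label if it lies in $S\setminus S'$, depend only on the bits of the at most $4d$ arcs that share an end with it. Each bit of $\pi(S')$ is the OR of four bits of $S'$. We make the recursive call even if $S'$ is empty. Afterwards every arc $a\in E_k$ reads the label field of $\pi(a)$, and adopts it only if $a\in S'$. All addresses are thus independent of $S$, and the number of steps satisfies $P(k)=P(k-1)+O(4^k)$ with $P(0)=O(1)$. This establishes:

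**Lemma 2.** *A placement of any sparse $S\subseteq E_k$ can be computed deterministically and obliviously in $O(4^k)$ control steps.*

**Remark:** up to four arcs of $S'$ may have the same image under $\pi$. This is harmless, because no element travels along $\pi$. Such arcs merely share a label, which each of them applies at its own ends.

## 4. Oblivious distribution

Colour *red* each unmarked position holding a marked element, *blue* each marked position holding an unmarked element, and *white* all other positions. There are as many red positions as blue ones. Pad the array with white positions to the smallest size of the form $d4^k\ge n$. This size is at most $\max(d,4n)$.

It now suffices to solve the following *exchange problem* at level $k$. We are given an array $A$ indexed by $E_k$, with equally many red and blue positions. We must permute it so that the elements in red positions go to blue positions, those in blue positions go to red positions, and all others (the padding included) end where they began. Say that vertex $v$ *owns* the $d$ positions $(v,i)$. The procedure has four phases.

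1. **Sweep.** For each arc of $G_k$, and each pair $(p,q)$ of positions with $p$ owned by its tail and $q$ by its head: if $p$ is currently red and $q$ is currently blue, swap $A[p]$ with $A[q]$ and make both positions white. Let $S$ be the set of positions still red or blue after the sweep. If $k=0$, stop.
2. **Compact.** Compute a placement of $S$ by Lemma 2, and let $f(p)$ be the slot to which $p\in S$ is sent. Create an all-white array $B$ of dummy elements, with one position per slot. For each $p\in S$, swap $A[p]$ with $B[f(p)]$ and give $f(p)$ the colour of $p$.
3. **Recurse.** Solve the exchange problem on $B$ at level $k-1$, identifying the slots with $E_{k-1}$ by listing both in lexicographic order.
4. **Return.** For each $p\in S$, swap $A[p]$ with $B[f(p)]$ again.

We first check that $S$ is sparse, as Phase 2 requires. Let $U$ and $W$ be the sets of vertices that own, respectively, a red and a blue position after the sweep. These positions had their colours throughout the sweep, so an arc from $U$ to $W$ would have caused two of them to be whitened. Hence $e(U,W)=0$, and Equation 1 yields
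$$\min(|U|,|W|)\le\sqrt{|U||W|}\le\epsilon N.$$
One of the two colours therefore survives in at most $\epsilon dN$ positions. So does the other, since red and blue positions are whitened in pairs. Thus $|S|\le2\epsilon dN$. For $k=0$ the same inequality shows that $U$ or $W$ is empty, so $S=\emptyset$ and stopping is correct.

Correctness follows by induction on $k$. A pair swapped in the sweep has been exchanged as required, and elements in white positions of $A$ are never moved. Since $f$ is injective, $B$ has equally many red and blue positions, and they are exactly those of $f(S)$. The element in a position $p\in S$ therefore moves to $f(p)$, then to $f(q)$ for some $q\in S$ of the opposite colour, and finally to $q$. Phase 4 also returns to $B$ all the dummies that entered $A$.

As for the cost, the sweep visits $d^3N$ pairs in a fixed order, spending $O(1)$ steps on each. To carry out Phases 2 and 4 obliviously, we go through *all* positions $p\in E_k$ and *all* $d/2$ labels $(s,j)$. For each we perform a conditional swap of $A[p]$ with $B[(p^s,j)]$, which takes effect only if $p$ lies in $S$ and has label $(s,j)$. Colours are copied in the same way. The recursive call is made whenever $k\ge1$. No address depends on the input, and by Lemma 2 the number of steps satisfies
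$$T(k)=T(k-1)+O(4^k),\qquad T(0)=O(1).$$
Hence $T(k)=O(4^k)=O(n)$, and we have obtained the main theorem of [14]:

**Theorem 1.** *There is a deterministic word-RAM algorithm that, on any array of $n$ elements with $m$ marked elements and $m$ marked positions, permutes the array so that the marked elements occupy the marked positions. It runs in time $O(n)$, and its sequence of memory accesses depends only on $n$.*

Tight compaction follows by counting the marked elements in one scan and marking the first $m$ positions in another.

The word size played no role beyond holding elements and addresses. If we unroll the algorithm for a fixed $n$, the addresses become wiring, each control step becomes $O(1)$ gates, and each conditional swap becomes $O(b)$ gates. For tight compaction, the position marks are just the element marks in sorted order, and $n$ bits can be sorted with $O(n)$ gates (see e.g. [12, Theorem 1]). We thus also have:

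**Corollary 1.** *For all $n,b\ge1$, distribution and tight compaction of $n$ elements of $b$ bits each can be performed by Boolean circuits of fan-in 2 and size $O(nb)$.*

## 5. Conclusions

Linear-time oblivious distribution does not depend on word-level parallelism. The undecided part of the routing problem shrinks geometrically, and a tower of coverings lets the memory that represents it shrink at the same rate, at addresses fixed in advance.

Two matters are left unaddressed. The first is the constant factor, which is astronomical with our choice of $d$ and does not compete with that of [8]. Most of it comes from powering a weak expander. Towers with much better expansion exist [6] and would reduce it, though on a RAM they would also have to be generated in linear time. The second is parallel depth. Each of the $O(\lg n)$ levels of the exchange calls a placement that itself has $O(\lg n)$ levels, so we do not match the $O(\lg n)$ depth of [3]. It would be interesting to know whether the two recursions can be overlapped without giving up their simplicity.
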